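\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{conj}[prop]{Conjecture}
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{que}[prop]{Question}
\newtheorem{expl}[prop]{Example}
\newtheorem{rem}[prop]{\it Remark}
\numberwithin{equation}{section}

\newcommand{\bP}{\mathbb{P}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\kk}{\Bbbk}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Res}{\mathrm{Res}}
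\newcommand{\Wr}{\mathrm{Wr}}

\begin{document}

\title{K-stability of Fano complete intersections via Wronskians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We bound the expected vanishing order of a divisor over a variety by a Hilbert--Mumford weight on a single tangent space, provided its center meets the locus where jets of sections behave generically. For a Fano complete intersection, this weight is controlled by the Chow weights of the cones of osculating lines. We obtain a criterion for K-stability which can be read off from the equations, in any codimension and any characteristic. In dimension $n$ and index $r$, if all degrees are at least three, the smooth members which are not K-stable have codimension at least $r^2/32-n$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The existence of a K\"ahler--Einstein (KE) metric on a Fano manifold is equivalent to K-polystability \cite{CDS15,Tia15}, and complete intersections are the first examples on which one wants to test this condition. Liu and Xu \cite{LX19} settled the case of cubic threefolds by bounding the singularities of their K-semistable limits through local volumes. Spotti and Sun \cite{SS17} treated intersections of two quadrics in a similar way. The volume gap conjecture behind these papers now has a proof in every dimension \cite{OAI26}. However, the gap constrains the limits only when the anticanonical volume is comparable to that of projective space, and for most multidegrees it is far smaller.

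Other methods cover index one in large dimension \cite{Zhu20}, hypersurfaces of small index \cite{AZ22,AZ23}, and hypersurfaces of degree $d$ and dimension $n$ with $d\le 4$ or $n\le 2d$ (see \cite{LX26} and its references). For an arbitrary multidegree, the K-stability of a \emph{general} member was asked for in \cite{XZ26} and proved in \cite{CDD26}. It remains to know which members are general in this sense, and how many others there can be.

\bigskip

In this paper we give an explicit sufficient condition. Let $X=(f_1=\dots=f_c=0)\subset\bP^{n+c}$ be a smooth complete intersection of degrees $d_j\ge 2$ over an algebraically closed field $\kk$. Put $d=\max_j d_j$ and
\[
e=\sum_{j}(d_j-1),\qquad r=n+1-e,\qquad h=\sum_j\Big(1+\frac12+\dots+\frac1{d_j-1}\Big).
\]
Thus $-K_X=rH$ for the hyperplane class $H$, and $h<e$ unless all $d_j$ equal $2$.

For $x\in X$, expand $f_j$ in affine coordinates centered at $x$, and let $g_{j,i}$ be the restriction of its part of degree $i$ to $T_xX\cong\kk^n$. For $2\le i\le d$, the \emph{contact cone}
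\[
C_i(x)=\big(g_{j,l}=0 \ \text{ for all } j \text{ and } 2\le l\le \min\{i,d_j\}\big)\subset T_xX
\]
is defined by $e_i=\sum_j(\min\{i,d_j\}-1)$ equations. In particular $e_d=e$, and $C_d(x)$ is the cone of lines on $X$ through $x$. Let $\sigma_i(x)$ be the dimension of the locus in $C_i(x)$ where these equations have Jacobian of rank less than $e_i$. Set $\sigma(X)=\max_{i,x}\sigma_i(x)$.

\begin{thm}\label{t-global}
Assume $r\ge2$ and
\[
\sigma(X)<r\Big(1-\frac he\Big).
\]
Then $\delta(X,-K_X)>1$. In particular, if $\kk=\bC$, then $X$ is K-stable and admits a KE metric.
\end{thm}

The hypothesis can be decided by elimination from the equations of $X$, and it fails only rarely.

\begin{cor}\label{c-codim}
Assume $r\ge 2$ and $d\ge3$, and let $t=\lceil r(1-h/e)\rceil$. In the space of equations of smooth complete intersections of the given dimension and multidegree, those with $\delta(X,-K_X)\le 1$ lie in a closed subset of codimension at least
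\[
\binom{t+1}{2}-n .
\]
If all $d_j\ge3$, this number is at least $r^2/32-n$, whatever the codimension $c$.
\end{cor}

For instance, for intersections of ten quartics of dimension $200$, the codimension is at least $2078$. Whenever the bound is positive, the general member satisfies $\delta>1$ in every characteristic.

\bigskip

Theorem \ref{t-global} comes from a local estimate. Put $\gamma_i=\frac1{i(i-1)}$ for $2\le i<d$ and $\gamma_d=\frac1{d-1}$, so that $\sum_i\gamma_ie_i=h$.

\begin{thm}\label{t-local}
Assume $r\ge2$, and let $x\in X$ be a point such that $C_d(x)$ has the expected dimension $r-1$. Then
\[
(n+1)\Big(1+\sum_{i=2}^d\frac{\gamma_i\,e_i}{n+1-e_i-\sigma_i(x)}\Big)^{-1}\ \le\ \delta_x(X,H)\ \le\ \frac{n(n+1)}{n+h}.
\]
The upper bound is attained if all the cycles $\bP(C_i(x))\subset\bP^{n-1}$ are Chow semistable.
\end{thm}

The underlying principle applies to any polarized variety. For a linear system $V$ and a smooth point $x$, let $\gr_xV=\bigoplus_a\gr^a_xV$ be the space of initial forms at $x$ of the members of $V$. We call $x$ \emph{ordinary} for $V$ if the dimensions of the spaces $\gr_x^aV$ take their generic values.

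\begin{thm}\label{t-general}
Let $L$ be an ample line bundle on a normal projective variety $X$ of dimension $n$, and let $x\in X$ be a smooth point. Assume that for infinitely many $k$, the point $x$ is ordinary for $H^0(X,kL)$ and the Pl\"ucker point of $\gr_xH^0(X,kL)$ is $\mathrm{SL}(T_xX)$-semistable. Then
\[
\delta_x(X,L)=\frac{n}{S_L(\ord_x)} .
\]
If moreover $-K_X\sim_{\bQ}rL$ with $r>0$, then $\delta_x(X,-K_X)\ge1$.
\end{thm}

\begin{rem}
We do not prove that \emph{every} smooth Fano complete intersection is K-polystable; Section \ref{s-disc} explains what is missing. Theorem \ref{t-global} says nothing when all the equations are quadrics, and Corollary \ref{c-codim} requires $r$ to be at least of order $\sqrt n$ to be useful. For hypersurfaces, a codimension bound depending only on the degree is given in \cite{LX26}.
\end{rem}

\subsection{Outline of the proof}
Let $E$ be a divisor over $X$, extracted on a model $Y$. The inclusion of the pull back of $\Omega_X$ in $\Omega_Y(\log E)$ has elementary divisors $w_1,\dots,w_n$ along $E$, whose sum is the log discrepancy. The generalized Wronskians of a basis of $V$ form a tensor, and its value at an ordinary point $x$ is the Pl\"ucker vector of $\gr_xV$. Writing this tensor in a logarithmic frame bounds the total vanishing order of the basis along $E$ by the $w$-weight of $\gr_xV$ (Proposition \ref{p-wronskian}). So an arbitrary valuation is replaced by a one-parameter subgroup of $\mathrm{GL}_n$. Bounding vanishing orders by generalized Wronskians is classical, going back to Roth's lemma \cite{Rot55}. The spaces $\gr^a_xV$ are the fundamental forms of \cite{GH79}.

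On a complete intersection, the initial forms are generated by those of Pukhlikov's hypertangent divisors \cite{Puk98} (Lemma \ref{l-initial}). The resulting degeneration of $X$ is an Euler-symmetric variety in the sense of \cite{FH20}. We bound its weight by a positive combination of the Chow weights of the contact cones (Proposition \ref{p-reduce}). The determinant computation needed for this is in Appendix \ref{s-det}. It can be viewed as a quantitative form of Mayes's description of the limiting initial ideal of a complete intersection \cite{May14}.

Finally, we estimate the Chow weights using the finiteness of the Gauss map (Proposition \ref{p-chow}). For an earlier use of smoothness to bound the weights of the equations of a complete intersection, see \cite{Ben14}.

\bigskip

\noindent{\bf Notation and Conventions:} The field $\kk$ has arbitrary characteristic. A divisor over $X$ is a prime divisor $E$ on a normal variety mapping properly and birationally to $X$. Its log discrepancy is $A_X(E)$. For an ample line bundle $L$ and $M=h^0(X,kL)$, let
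\[
S_{L,k}(E)=\frac{1}{kM}\max\sum_{i=1}^M\ord_E(s_i),\qquad S_L(E)=\lim_{k\to\infty}S_{L,k}(E),
\]
where the maximum runs over all bases of $H^0(X,kL)$. We write $\delta(X,L)=\inf_E A_X(E)/S_L(E)$, and $\delta_x(X,L)$ for the infimum over those $E$ whose center contains $x$. Over $\bC$, a Fano manifold with $\delta(X,-K_X)>1$ is K-stable \cite{FO18,BJ20}.

We let $K$ be an algebraic closure of a field of Laurent series over $\kk$, with valuation $\val$, valuation ring $\cO$, and parameter $\tau$ of valuation $1$. For forms $g_1,\dots,g_s$ of degrees $a_1,\dots,a_s$ in $s$ variables, $\Res(g_1,\dots,g_s)$ is the resultant, normalized to be $1$ on the pure powers of the variables. With $D=\prod a_i$, it has degree $D/a_i$ in $g_i$, and $\Res(g\circ\phi)=\det(\phi)^{D}\Res(g)$ for a linear substitution $\phi$ (see \cite{Jou91}).

\section{Properties of Wronskians}

\subsection{The Wronskian of a linear system}
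Let $X$ be a normal projective variety of dimension $n$, let $L$ be a line bundle, and let $V\subset H^0(X,L)$ have a basis $s_1,\dots,s_M$. Taylor expansion at the generic point filters $V\otimes\kk(X)$ by the order of vanishing. The $a$-th graded piece is a subspace of $\Sym^a\Omega\otimes L$ over $\kk(X)$, and we denote its dimension by $M_a$. A smooth point $x$ is ordinary if $\dim\gr_x^aV=M_a$ for all $a$. Equivalently, all the jet evaluation maps of $V$ have their generic ranks at $x$. So the ordinary points form a dense open set.

Passing to determinants of the graded pieces sends $s_1\wedge\dots\wedge s_M$ to a rational section
\[
\Wr(s)\quad\text{of}\quad \bigotimes_a\bigwedge\nolimits^{M_a}\Sym^a\Omega_X\otimes L^{\otimes M}.
\]
We call a set $B$ of multi-indices \emph{admissible} if it has exactly $M_a$ elements of length $a$ for every $a$. Given a frame of $\Omega$ and a trivialization of $L$, the coefficients of $\Wr(s)$ are indexed by the admissible sets.

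\begin{lem}\label{l-formula}
Let $z_1,\dots,z_n$ be a separating transcendence basis of $\kk(X)$, with Hasse derivatives $D_\alpha$. In the frame $dz_1,\dots,dz_n$, the coefficient of $\Wr(s)$ indexed by $B$ is
\[
\pm\det\big(D_\alpha s_i\big)_{\alpha\in B,\ 1\le i\le M}.
\]
Consequently $\Wr(s)$ is regular on the smooth locus of $X$, and its value at an ordinary point $x$ is a Pl\"ucker vector of $\gr_xV$.
\end{lem}

\begin{proof}
Extend the maps $D_\alpha\colon V\to\kk(X)$ linearly over $\kk(X)$. Replace the basis by one of $V\otimes\kk(X)$ that is adapted to the filtration, using a matrix of determinant one. The matrix in the statement becomes block triangular. Its $a$-th diagonal block lists the coefficients of the initial forms of degree $a$ at the monomials in $B$. This proves the formula, and regularity follows by taking local coordinates. At an ordinary point the same triangularization can be done over $\kk$, which gives the last claim.
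\end{proof}

\subsection{Wronskians along a divisor}
Let $W\subset\kk[y_1,\dots,y_n]$ be a finite dimensional graded subspace and let $w\in\bQ^n$. We write $|w|=\sum w_i$, and we define
\[
\wt_w(W)=\min\Big\{\sum_{\alpha\in B}\langle w,\alpha\rangle\ \Big|\ \text{the Pl\"ucker coordinate of $W$ indexed by $B$ is nonzero}\Big\}.
\]

\begin{prop}\label{p-wronskian}
Let $U$ be an open subset of the smooth locus of $X$, and let $E$ be a divisor over $X$ whose center meets $U$. There are a point $x'\in U$, a basis $y_1,\dots,y_n$ of $T_{x'}^*X$, and integers $w_1\ge\dots\ge w_n\ge0$ with $|w|=A_X(E)$, with the following property. For every linear system $V$ for which $x'$ is ordinary, and every basis $s_1,\dots,s_M$ of $V$,
\[
\sum_{i=1}^M\ord_E(s_i)\le\wt_w(\gr_{x'}V).
\]
\end{prop}

\begin{proof}
Let $\pi\colon Y\to X$ extract $E$. Near the generic point of $E$, both $Y$ and $E$ are smooth. Choose \'etale coordinates $z_1,\dots,z_n$ there with $E=(z_1=0)$. Over the discrete valuation ring $\cO_{Y,E}$, the inclusion $\pi^*\Omega_X\subset\Omega_Y(\log E)$ can be diagonalized. So there are frames $\omega_i$ of the former and $\eta_i$ of the latter such that
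\[
\omega_i=z_1^{w_i}\eta_i,\qquad w_1\ge\dots\ge w_n\ge0.
\]
Taking determinants gives $|w|=A_X(E)$. Choose a closed point $p\in E$ over $U$ near which these are still frames. Put $x'=\pi(p)$ and $y_i=\omega_i(p)$.

Trivialize the line bundle near $x'$. By Lemma \ref{l-formula}, the coefficients of $\Wr(s)$ in the frame $dz_1/z_1,dz_2,\dots,dz_n$ are the determinants $\pm\det(z_1^{\alpha_1}D_\alpha s_i)$. The operators $z_1^{\alpha_1}D_\alpha$ do not decrease $\ord_E$. Hence all these coefficients have order at least $\sum_i\ord_E(s_i)$ along $E$. The same then holds in any frame of $\Omega_Y(\log E)$, in particular in the frame $(\eta_i)$.

Let $c_B$ be the coefficients of $\Wr(s)$ in the frame $(\omega_i)$. They are regular at $p$, and their values at $p$ are the Pl\"ucker coordinates of $\gr_{x'}V$. Take $B$ computing $\wt_w(\gr_{x'}V)$. Then $c_B$ is a unit at $p$, so the corresponding coefficient in the frame $(\eta_i)$ has order exactly $\sum_{\alpha\in B}\langle w,\alpha\rangle$ along $E$. This gives the inequality.
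\end{proof}

\begin{proof}[Proof of Theorem \ref{t-general}]
Fix $k$ as in the statement, let $V=H^0(X,kL)$, and put $o=\sum_a aM_a$. Then $S_{L,k}(\ord_x)=o/kM$. By semistability, there is a homogeneous $\mathrm{SL}_n$-invariant polynomial, of degree $q>0$ say, which does not vanish at the Pl\"ucker vector of $\gr_xV$. Evaluating it on $\Wr(s)$ gives a section of
\[
qkM\cdot L+\frac{qo}{n}K_X
\]
over the smooth locus, and this section is nonzero at $x$.

Let $U\ni x$ be the set of ordinary points where the section is nonzero, and let $E$ be a divisor whose center contains $x$. Apply Proposition \ref{p-wronskian}. As $\gr_{x'}V$ is semistable, its weight with respect to $w-\frac{|w|}{n}(1,\dots,1)$ is at most zero. Hence $\wt_w(\gr_{x'}V)\le o\,|w|/n$, that is,
\[
S_{L,k}(E)\le\frac{A_X(E)}{n}\,S_{L,k}(\ord_x).
\]
Letting $k\to\infty$ proves the first claim, since $A_X(\ord_x)=n$.

The section extends over $X$ by normality. If $-K_X\sim_\bQ rL$, it follows that $kM-ro/n\ge0$. Thus $S_L(\ord_x)\le n/r$, which is the second claim.
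\end{proof}

\section{Stability thresholds of complete intersections}

We return to the notation of Theorem \ref{t-local}. List the forms $g_{j,i}$ $(2\le i\le d_j)$ as $g_1,\dots,g_e\in P:=\kk[y_1,\dots,y_n]$, ordered so that their degrees satisfy $a_1\le\dots\le a_e$. Then $C_i(x)$ is defined by $g_1,\dots,g_{e_i}$, and $h=\sum_{s\le e}1/(a_s-1)$. Since $n-e=r-1$, the cone $C_d(x)$ has the expected dimension if and only if $g_1,\dots,g_e$ is a regular sequence. The functions $\dim C_d(x)$ and $\sigma_i(x)$ are upper semicontinuous in $x$, being dimensions of cones in algebraic families.

\subsection{Initial forms of sections}
Assume $\dim C_d(x)=r-1$. Complete the sequence to a regular sequence $g_1,\dots,g_n$ by adding general linear forms, and put $a_s=1$ for $s>e$. Set
\[
\theta_s=1-\frac1{a_s}\quad(s\le e),\qquad\theta_s=1\quad(s>e).
\]
Then $\theta_1\le\dots\le\theta_n=1$, where the last equality uses $r\ge2$. Let $\Gamma\subset P$ be a set of homogeneous polynomials giving a basis of $P/(g_1,\dots,g_n)$. The products $g^m\gamma=g_1^{m_1}\cdots g_n^{m_n}\gamma$ with $\gamma\in\Gamma$ form a basis of $P$.

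\begin{lem}\label{l-initial}
For every $k\ge1$, the set
\[
\cB_k=\Big\{g^m\gamma\ \Big|\ \sum_s\theta_sa_sm_s+\deg\gamma\le k\Big\}
\]
is a basis of $\gr_xH^0(X,kH)$. Moreover, $x$ is ordinary for $H^0(X,kH)$, and
\[
S_H(\ord_x)=\frac{n+h}{n+1}.
\]
\end{lem}

\begin{proof}
We regard sections of $kH$ as polynomials of degree at most $k$ in the affine coordinates. Write $f_j=f_{j,1}+\dots+f_{j,d_j}$ as a sum of homogeneous parts. For $2\le i\le d_j$, we have on $X$
\[
-(f_{j,1}+\dots+f_{j,i-1})=f_{j,i}+\dots+f_{j,d_j}.
\]
The left side is a section of $(i-1)H$, and the right side has initial form $g_{j,i}\ne0$. So each $g_s$ is the initial form of a section of degree $\theta_sa_s$. Taking products gives $\cB_k\subset\gr_xH^0(X,kH)$. On the other hand,
\[
\sum_{k\ge0}\#\cB_k\cdot T^k=\frac{1}{(1-T)^{n+1}}\prod_{s=1}^e\frac{1-T^{a_s}}{1-T^{a_s-1}}=\frac{\prod_j(1-T^{d_j})}{(1-T)^{n+c+1}},
\]
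which is the Hilbert series of $X$. Hence $\cB_k$ is a basis.

The number of elements of $\cB_k$ of any given degree depends only on $n$ and the $d_j$. It is therefore constant on the nonempty open set where $C_d$ has the expected dimension, so $x$ is ordinary. Finally, the mean of $\sum a_sm_s$ over the simplex $\{m\ge0,\ \sum\theta_sa_sm_s\le1\}$ is $\frac1{n+1}\sum\theta_s^{-1}=\frac{n+h}{n+1}$.
\end{proof}

\subsection{Reduction to Chow weights}
Let $w_1\ge\dots\ge w_n\ge0$ be integers, and write $\tau^w$ for the diagonal matrix with entries $\tau^{w_i}$. For a regular sequence of forms $g_1,\dots,g_s\in P$, we define
\begin{equation}\label{e-chi}
\chi_s(w)=\frac1{a_1\cdots a_s}\min_{\Phi}\ \val\Res\big((g_1,\dots,g_s)\circ\tau^w\Phi\big),
\end{equation}
where $\Phi$ runs over the $n\times s$ matrices with entries in $\cO$. We put $\chi_0=0$.

The function $\phi\mapsto\Res((g_1,\dots,g_s)\circ\phi)$ is the Chow form of the cycle $(g_1=\dots=g_s=0)\subset\bP^{n-1}$. So $\chi_s(w)$ is its normalized Chow weight, as in \cite{Mum77}. The resultant in \eqref{e-chi} is a nonzero polynomial in the entries of $\Phi$. The minimum is the least valuation of its coefficients, and is attained by a general matrix over $\kk$.

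\begin{prop}\label{p-reduce}
Assume $\dim C_d(x)=r-1$, and let $W_k=\gr_xH^0(X,kH)$. For any basis of $T_x^*X$ and any $w$ as above,
\[
\limsup_{k\to\infty}\frac{\wt_w(W_k)}{k\dim W_k}\le\frac1{n+1}\Big(|w|+\sum_{i=2}^d\gamma_i\,\chi_{e_i}(w)\Big).
\]
\end{prop}

\begin{proof}
Take a general $\Phi\in\mathrm{GL}_n(\kk)$ and substitute $y\mapsto\tau^w\Phi y$ in all polynomials. The substitution by $\tau^w$ multiplies the Pl\"ucker coordinate of $W_k$ indexed by $B$ by $\tau^{\sum_{\alpha\in B}\langle w,\alpha\rangle}$. The substitution by $\Phi$ preserves the least valuation of the Pl\"ucker coordinates. Thus, in the notation of Appendix \ref{s-det},
\[
\wt_w(W_k)=\val\bigwedge(\cB_k\circ\tau^w\Phi).
\]
As $\Phi$ is general, the forms $g_s\circ\tau^w\Phi$ satisfy the hypothesis of Proposition \ref{p-det}, and the numbers $\chi_s$ there equal $\chi_s(w)$. Also $\chi_n(w)=|w|$, by the formula for the resultant under a linear substitution. So the upper limit is at most $\frac1{n+1}$ times
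\[
\sum_{s=1}^n\frac{\chi_s-\chi_{s-1}}{\theta_s}=\chi_n+\sum_{s=1}^e\frac{\chi_s-\chi_{s-1}}{a_s-1}=|w|+\sum_{i=2}^d\gamma_i\,\chi_{e_i}.\qedhere
\]
\end{proof}

\subsection{Estimate on the Chow weights}
In this subsection, $g=(g_1,\dots,g_s)$ is any regular sequence of forms on $\kk^n$ of degrees $a_i\ge2$, and $D=\prod a_i$. Let $\Sigma$ be the locus where $g=0$ and $dg$ has rank less than $s$. Put
\[
\sigma=\dim\Sigma,\qquad \ell=n+1-s-\sigma\ge1 .
\]

\begin{lem}\label{l-pair}
Let $a,b\ge1$ be integers with $a+b=\ell+1$. Let $F,G\subset\kk^n$ be linear subspaces of codimensions $a-1$ and $b-1$. There are linear maps $\alpha\colon\kk^s\to F$ and $\beta\colon\kk^s\to G$ such that
\[
\val\Res\big(g\circ(\alpha+\tau\beta)\big)\le\sum_{i=1}^s\frac D{a_i}.
\]
\end{lem}

\begin{proof}
We first choose $\alpha$. Consider the cone
\[
\Delta=\{u\in\kk^n\mid g(u)=0,\ \ dg(u)|_G\text{ has rank less than }s\}.
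\]
We claim that $\dim\Delta\le\sigma+b-1$. Let $T$ be the intersection of $\bP(\Delta)$ with $\sigma$ general hyperplanes, so that $T$ is disjoint from $\bP(\Sigma)$. If $T$ is empty the claim is clear. Otherwise, $dg$ presents the ample bundle $N=\bigoplus\cO_T(a_i-1)$ as a quotient of $\kk^n\otimes\cO_T$. It therefore defines a finite morphism from the space of lines in $N^\vee$ to $\bP((\kk^n)^\vee)$. By the definition of $\Delta$, the preimage of $\bP(G^\perp)\cong\bP^{b-2}$ surjects onto $T$. Hence $\dim T\le b-2$, which proves the claim.

We have $\dim F=n+1-a=s+\sigma+b-1$. So a general $\alpha\colon\kk^s\to F$ is injective, and its image meets $\Delta$ only at the origin. Fix such an $\alpha$.

\smallskip

Next we show that a general $\beta$ has the following property:
\begin{equation}\label{e-star}
\min_i\ \val g_i(\alpha\xi+\tau\beta\xi)\le1\qquad\text{for all $\xi\in\cO^s$ with reduction $\bar\xi\ne0$.}
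\end{equation}
By homogeneity it suffices to work in one of the $s$ charts in which a coordinate of $\xi$ equals $1$. The graph of $\xi\mapsto g(\alpha\xi)/\tau$ on this chart is a subvariety of $\bA^{s-1}\times\bA^s$ of dimension $s-1$ over $\kk(\tau)$. Let $Z$ be the fiber at $\tau=0$ of its closure over $\kk[\tau]$. Then $\dim Z\le s-1$, the set $Z$ does not depend on $\beta$, and $g(\alpha\bar\xi)=0$ for all $(\bar\xi,\eta)\in Z$.

Suppose $\xi$ violates \eqref{e-star}. Since
\[
g(\alpha\xi+\tau\beta\xi)\equiv g(\alpha\xi)+\tau\,dg(\alpha\xi)(\beta\xi)\pmod{\tau^2\cO^s},
\]
the vector $g(\alpha\xi)/\tau$ lies in $\cO^s$. Its reduction $\eta$ satisfies $(\bar\xi,\eta)\in Z$ and
\[
dg(\alpha\bar\xi)(\beta\bar\xi)=-\eta .
\]
For a fixed point $(\bar\xi,\eta)\in Z$, the map $dg(\alpha\bar\xi)\colon G\to\kk^s$ is onto, because $\alpha\bar\xi\notin\Delta$. So the last equation imposes $s$ independent conditions on $\beta$. As $\dim Z<s$, a general $\beta$ satisfies it for no point of $Z$. This proves \eqref{e-star}.

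\smallskip

Finally, put $G_i=g_i\circ(\alpha+\tau\beta)$ and consider
\[
Q(\lambda)=\Res\big(G_1+\lambda\xi_1^{a_1},\dots,G_s+\lambda\xi_s^{a_s}\big).
\]
This is a monic polynomial in $\lambda$ of degree $\sum D/a_i$. If $\lambda\in K$ is a root, there is $\xi\in\cO^s$ with $\bar\xi\neq0$ and $G_i(\xi)=-\lambda\xi_i^{a_i}$ for all $i$. Then $\val\lambda\le1$ by \eqref{e-star}. Hence $\val Q(0)\le\deg Q$, as required.
\end{proof}

\begin{prop}\label{p-chow}
For integers $w_1\ge\dots\ge w_n\ge0$, we have
\[
\chi_s(w)\le\frac{s\,|w|}{n+1-s-\sigma}.
\]
\end{prop}

\begin{proof}
The average of $w_a+w_{\ell+1-a}$ over $1\le a\le\ell$ is at most $2|w|/\ell$. So we can choose $a\ge b$ with $a+b=\ell+1$ and $w_a+w_b\le2|w|/\ell$. Apply Lemma \ref{l-pair} to
\[
F=(y_1=\dots=y_{a-1}=0),\qquad G=(y_1=\dots=y_{b-1}=0).
\]
The polynomial $R(z)=\Res(g\circ(\alpha+z\beta))\in\kk[z]$ vanishes at the origin to order at most $\sum D/a_i\le sD/2$. For a general $\mu\in\kk$, put
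\[
\phi=\tau^{w_a}\alpha+\mu\,\tau^{w_b}\beta .
\]
Since the $w_i$ are non-increasing, $\phi=\tau^w\Phi$ for a matrix $\Phi$ with entries in $\cO$. Moreover,
\[
\Res(g\circ\phi)=\tau^{sDw_a}R(\mu\,\tau^{w_b-w_a}).
\]
Therefore
\[
\chi_s(w)\le sw_a+\frac s2(w_b-w_a)=\frac s2(w_a+w_b)\le\frac{s\,|w|}{\ell}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-local}]
The upper bound is $A_X(\ord_x)/S_H(\ord_x)$, by Lemma \ref{l-initial}.

For the lower bound, let $U$ be the open set of points $x'$ with $\dim C_d(x')=r-1$ and $\sigma_i(x')\le\sigma_i(x)$ for all $i$. Let $E$ be a divisor whose center contains $x$, and take $x'\in U$ and $w$ from Proposition \ref{p-wronskian}. By Lemma \ref{l-initial}, the point $x'$ is ordinary for every $H^0(X,kH)$. So Propositions \ref{p-wronskian} and \ref{p-reduce} give
\begin{equation}\label{e-main}
(n+1)\,S_H(E)\le A_X(E)+\sum_{i=2}^d\gamma_i\,\chi_{e_i}(w),
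\end{equation}
where the Chow weights are those of the cones $C_i(x')$. Since $|w|=A_X(E)$, Proposition \ref{p-chow} yields the lower bound.

If the cycles $\bP(C_i(x))$ are Chow semistable, we may shrink $U$ so that the same holds at all of its points. The Hilbert--Mumford criterion then gives $\chi_{e_i}(w)\le e_i|w|/n$. So \eqref{e-main} gives $(n+1)S_H(E)\le(1+h/n)A_X(E)$, and the upper bound is attained.
\end{proof}

\subsection{The K-stable locus}

\begin{proof}[Proof of Theorem \ref{t-global}]
Write $\sigma=\sigma(X)$, so $\sigma<r$. Along a component of $C_d(x)$ of dimension at least $r$, the Jacobian would have rank less than $e$ everywhere. Hence $C_d(x)$ has the expected dimension for every $x$. We have $n+1-e_i-\sigma_i(x)\ge r-\sigma$ and $\sum\gamma_ie_i=h$. The hypothesis says that $h/(r-\sigma)<e/r$. So Theorem \ref{t-local} gives
\[
\delta(X,H)\ge\frac{n+1}{1+h/(r-\sigma)}>\frac{n+1}{1+e/r}=r .
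\]
Thus $\delta(X,-K_X)>1$. Over $\bC$, the existence of a KE metric follows from \cite{CDS15,Tia15}.
\end{proof}

\begin{lem}\label{l-count}
Let $\mathcal G$ be the vector space of $s$-tuples $g$ of forms on $\kk^n$ of fixed degrees $a_l\ge2$, and let $1\le t\le n$. The tuples for which the locus $\Sigma=(g=0,\ \operatorname{rank}dg<s)$ has dimension at least $t$ form a closed subset of codimension at least $\binom{t+1}2$.
\end{lem}

\begin{proof}
The subset is closed because $\Sigma$ is a cone. Let $I$ be the variety of tuples $(g,u_1,\dots,u_t,p_1,\dots,p_t)$, where the $u_i\in\kk^n$ are linearly independent, $p_i\in\bP^{s-1}$, and
\[
g(u_i)=0,\qquad \sum_l p_{il}\,dg_l(u_i)=0\qquad(1\le i\le t).
\]
Fix the $u_i$ and the $p_i$, and choose coordinates in which $u_i$ is the $i$-th basis vector. The first equations say that the coefficient of $y_i^{a_l}$ in $g_l$ vanishes for all $i\le t$ and all $l$. For each $j>i$, the second equations give a nontrivial linear relation among the coefficients of $y_i^{a_l-1}y_j$ in the $g_l$. These $ts+tn-\binom{t+1}2$ conditions involve pairwise disjoint sets of coefficients, so they are independent. It follows that
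\[
\dim I\le\dim\mathcal G+t(n+s-1)-ts-tn+\binom{t+1}2=\dim\mathcal G+\binom t2 .
\]
If $\dim\Sigma\ge t$, then $t$ general points of a largest component of $\Sigma$ are linearly independent. So the fiber of $I$ over $g$ has dimension at least $t^2$, and the codimension is at least $t^2-\binom t2=\binom{t+1}2$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c-codim}]
By Theorem \ref{t-global}, $\delta(X,-K_X)\le1$ implies $\sigma_i(x)\ge t$ for some $x$ and $i$. Fix a point $x\in\bP^{n+c}$ and linearly independent linear parts of the $f_j$ at $x$. The remaining coefficients of the $f_j$ map linearly and surjectively to the space of tuples $(g_{j,l})$. By Lemma \ref{l-count}, the pairs $((f_j),x)$ with some $\sigma_i(x)\ge t$ therefore form a closed subset of codimension at least $\binom{t+1}2$ in the universal smooth complete intersection. The latter is proper of relative dimension $n$ over the space of equations, which gives the first claim.

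If $d_j\ge3$, the average of $1,\frac12,\dots,\frac1{d_j-1}$ is at most $\frac34$. So if this holds for all $j$, then $h/e\le\frac34$ and $t\ge r/4$.
\end{proof}

\section{Discussions}\label{s-disc}

One expects that the hypothesis of Theorem \ref{t-global} can be removed. For hypersurfaces, this is \cite[Problem 6]{XZ26}.

\begin{conj}\label{c-all}
Every smooth complex Fano complete intersection, other than a linear space or a quadric, is K-stable.
\end{conj}

The estimate of Theorem \ref{t-local} does not persist at points with too many lines.

\begin{expl}
Let $f_j=x_0^{d_j-1}z_j+F_j(y_1,\dots,y_n,z_1,\dots,z_c)$ with $F_j$ general of degree $d_j$, and let $x=(1:0:\dots:0)$. The linear form $z_j$ vanishes to order $d_j$ at $x$, and the initial forms of $z_1,\dots,z_c$ are a regular sequence. The count in Lemma \ref{l-initial}, applied to these forms, gives
\[
S_H(\ord_x)=\frac{n+e}{n+1}.
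\]
So $h$ is replaced by $e$. We get $A_X(\ord_x)-rS_H(\ord_x)=e(e-1)/(n+1)$. This is positive for $e\ge2$, but it tends to zero when $n$ grows and the degrees are fixed.
\end{expl}

Thus a proof of Conjecture \ref{c-all} has to be almost exact at such points. In the terms of this paper, the Wronskian vanishes at non-ordinary points, and we have no adequate bound for its order along a divisor centered there. At ordinary points with very singular contact cones, the weight in Proposition \ref{p-wronskian} may also be too large.

\begin{que}
Which other Fano varieties have fundamental forms that can be computed from their minimal rational curves? For such varieties, Proposition \ref{p-wronskian} bounds the threshold at ordinary points in terms of the geometric invariant theory of $\mathrm{GL}_n$.
\end{que}

\appendix

\section{Determinants and resultants}\label{s-det}

For a finite linearly independent set $\cB\subset K[y_1,\dots,y_n]$, let $\val\bigwedge\cB$ be the least valuation of a maximal minor of its coefficient matrix. For a polynomial $p$, let $\val p$ be the least valuation of its coefficients. If $\cB\subset\cB'$, Laplace expansion gives
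\begin{equation}\label{e-hadamard}
\val\bigwedge\cB\le\val\bigwedge\cB'-\sum_{p\in\cB'\setminus\cB}\val p .
\end{equation}

Let $g_1,\dots,g_n\in K[y_1,\dots,y_n]$ be forms of degrees $a_s\ge1$. Let $R_s$ be the resultant of the restrictions of $g_1,\dots,g_s$ to $(y_{s+1}=\dots=y_n=0)$. Put $D_s=a_1\cdots a_s$ and $\chi_s=\val(R_s)/D_s$, with $R_0=D_0=1$.

\begin{prop}\label{p-det}
Assume that all $R_s$ are nonzero. Let $0<\theta_1\le\dots\le\theta_n$, and let $\Gamma$ be a set of homogeneous polynomials giving a basis of $K[y]/(g_1,\dots,g_n)$. For real $k\ge0$, put
\[
\cB_k=\Big\{g^m\gamma\ \Big|\ \gamma\in\Gamma,\ \ \sum_{s=1}^n\theta_sa_sm_s+\theta_n\deg\gamma\le k\Big\}.
\]
Then, as $k\to\infty$, we have $\#\cB_k=k^n/(n!\,\theta_1\cdots\theta_n)+O(k^{n-1})$ and
\[
\val\bigwedge\cB_k\le\frac{k^{n+1}}{(n+1)!\,\theta_1\cdots\theta_n}\sum_{s=1}^n\frac{\chi_s-\chi_{s-1}}{\theta_s}+O(k^n).
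\]
\end{prop}

\begin{proof}
The first claim is a lattice point count, since $\#\Gamma=D_n$. We prove the second by induction on $n$. The inductive step first replaces $g_n$ by $y_n$, and then removes the variable $y_n$.

\smallskip

Write $g'=(g_1,\dots,g_{n-1})$ and $A=K[y]/(g')$. Let $\Gamma'\subset K[y_1,\dots,y_{n-1}]$ be a set of homogeneous polynomials giving a basis of $A/y_nA$. As $R_n$ and $R_{n-1}$ are nonzero, both $g_n$ and $y_n$ are nonzerodivisors on $A$. So
\[
\cA=\{g_n^l\gamma\mid l\ge0,\ \gamma\in\Gamma\},\qquad\cA'=\{y_n^l\gamma'\mid l\ge0,\ \gamma'\in\Gamma'\}
\]
are homogeneous bases of $A$. Let $T_j$ be the matrix expressing the degree $j$ part $\cA_j$ in terms of $\cA'_j$.

For $j\gg0$ we have $\cA_{j+a_n}=g_n\cA_j$ and $\cA'_{j+a_n}=y_n^{a_n}\cA'_j$. Hence $\det T_{j+a_n}=\pm\nu\det T_j$, where $\nu$ is the determinant of multiplication by $g_n/y_n^{a_n}$ on the degree zero part of $A[1/y_n]$. Poisson's formula \cite[Chapter 3, Theorem 3.4]{CLO05} says that $R_n=R_{n-1}^{a_n}\,\nu$. Therefore
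\begin{equation}\label{e-T}
\val\det T_j=j\,D_{n-1}(\chi_n-\chi_{n-1})+O(1).
\end{equation}

The set $\cB_k$ consists of the products $(g')^m p$ with $p\in\cA_j$, where $(m,j)$ satisfies
\begin{equation}\label{e-range}
\sum_{s<n}\theta_sa_sm_s+\theta_nj\le k .
\end{equation}
Define $\cB'_k$ in the same way from $\cA'$. A homogeneous polynomial of degree $j$ is a linear combination of products $(g')^{m'}p'$ with $p'\in\cA'_{j'}$ and $\sum a_sm'_s+j'=j$. Since $\theta_s\le\theta_n$, the pair $(m+m',j')$ satisfies \eqref{e-range} whenever $(m,j)$ does. So $\cB_k$ and $\cB_k'$ have the same span. The transition matrix is block triangular with respect to $\sum m_s$, with one diagonal block $T_j$ for each pair $(m,j)$. Summing \eqref{e-T} over \eqref{e-range}, we obtain
\begin{equation}\label{e-step}
\val\bigwedge\cB_k=\val\bigwedge\cB'_k+\frac{k^{n+1}}{(n+1)!\,\theta_1\cdots\theta_n}\cdot\frac{\chi_n-\chi_{n-1}}{\theta_n}+O(k^n).
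\end{equation}
If $n=1$, we may take $\Gamma'=\{1\}$. Then $\cB'_k$ consists of monomials and we are done.

\smallskip

Assume $n\ge2$. Let $\cC_k$ be the set of restrictions to $(y_n=0)$ of the products $(g')^m\gamma'$ with $\gamma'\in\Gamma'$ and
\[
\sum_{s<n}\theta_sa_sm_s+\theta_n\deg\gamma'\le k.
\]
Group the elements of $\cB'_k$ by their factor $y_n^l$, and group the monomials by their degree in $y_n$. The coefficient matrix of $\cB'_k$ is then block triangular, and its $l$-th diagonal block is the coefficient matrix of $\cC_{k-\theta_nl}$. Choosing a minor of least valuation in each block gives
\[
\val\bigwedge\cB'_k\le\sum_{0\le l\le k/\theta_n}\val\bigwedge\cC_{k-\theta_nl}.
\]

Let $\cB''_k$ be the set attached by the proposition to $g'|_{y_n=0}$, $\Gamma'$ and $\theta_1,\dots,\theta_{n-1}$. It contains $\cC_k$, because $\theta_{n-1}\le\theta_n$. The complement has $O(k^{n-2})$ elements, each of valuation $O(k)$. By \eqref{e-hadamard} and induction,
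\[
\val\bigwedge\cC_k\le\frac{k^{n}}{n!\,\theta_1\cdots\theta_{n-1}}\sum_{s=1}^{n-1}\frac{\chi_s-\chi_{s-1}}{\theta_s}+O\big((k+1)^{n-1}\big).
\]
Summing over $l$ and using \eqref{e-step} completes the proof.
\end{proof}

\begin{thebibliography}{CDD26}

\bibitem[AZ22]{AZ22} H. Abban and Z. Zhuang, \emph{K-stability of Fano varieties via admissible flags}, Forum Math. Pi \textbf{10} (2022), e15.

\bibitem[AZ23]{AZ23} H. Abban and Z. Zhuang, \emph{Seshadri constants and K-stability of Fano manifolds}, Duke Math. J. \textbf{172} (2023), 1109--1144.

\bibitem[Ben14]{Ben14} O. Benoist, \emph{Quelques espaces de modules d'intersections compl\`etes lisses qui sont quasi-projectifs}, J. Eur. Math. Soc. \textbf{16} (2014), 1749--1774.

\bibitem[BJ20]{BJ20} H. Blum and M. Jonsson, \emph{Thresholds, valuations, and K-stability}, Adv. Math. \textbf{365} (2020), 107062.

\bibitem[CDD26]{CDD26} L. Campo, K. DeVleming and T. Duarte Guerreiro, \emph{K-stability of complete intersections}, arXiv:2608.09293.

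\bibitem[CDS15]{CDS15} X. Chen, S. Donaldson and S. Sun, \emph{K\"ahler--Einstein metrics on Fano manifolds, I--III}, J. Amer. Math. Soc. \textbf{28} (2015), 183--278.

\bibitem[CLO05]{CLO05} D. Cox, J. Little and D. O'Shea, \emph{Using algebraic geometry}, 2nd ed., Springer, 2005.

\bibitem[FH20]{FH20} B. Fu and J.-M. Hwang, \emph{Euler-symmetric projective varieties}, Algebr. Geom. \textbf{7} (2020), 377--389.

\bibitem[FO18]{FO18} K. Fujita and Y. Odaka, \emph{On the K-stability of Fano varieties and anticanonical divisors}, Tohoku Math. J. \textbf{70} (2018), 511--521.

\bibitem[GH79]{GH79} P. Griffiths and J. Harris, \emph{Algebraic geometry and local differential geometry}, Ann. Sci. \'Ecole Norm. Sup. \textbf{12} (1979), 355--452.

\bibitem[Jou91]{Jou91} J.-P. Jouanolou, \emph{Le formalisme du r\'esultant}, Adv. Math. \textbf{90} (1991), 117--263.

\bibitem[LX19]{LX19} Y. Liu and C. Xu, \emph{K-stability of cubic threefolds}, Duke Math. J. \textbf{168} (2019), 2029--2073.

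\bibitem[LX26]{LX26} K. Liu and H. Xu, \emph{K\"ahler--Einstein metrics on quartic hypersurfaces}, arXiv:2611.38927.

\bibitem[May14]{May14} S. Mayes, \emph{The limiting shape of the generic initial system of a complete intersection}, Comm. Algebra \textbf{42} (2014), 2299--2310.

\bibitem[Mum77]{Mum77} D. Mumford, \emph{Stability of projective varieties}, Enseign. Math. \textbf{23} (1977), 39--110.

\bibitem[OAI26]{OAI26} OpenAI, \emph{The ordinary-double-point gap in every dimension}, preprint (2026), \texttt{github.com/openai/math}.

\bibitem[Puk98]{Puk98} A. Pukhlikov, \emph{Birational automorphisms of Fano hypersurfaces}, Invent. Math. \textbf{134} (1998), 401--426.

\bibitem[Rot55]{Rot55} K. F. Roth, \emph{Rational approximations to algebraic numbers}, Mathematika \textbf{2} (1955), 1--20.

\bibitem[SS17]{SS17} C. Spotti and S. Sun, \emph{Explicit Gromov--Hausdorff compactifications of moduli spaces of K\"ahler--Einstein Fano manifolds}, Pure Appl. Math. Q. \textbf{13} (2017), 477--515.

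\bibitem[Tia15]{Tia15} G. Tian, \emph{K-stability and K\"ahler--Einstein metrics}, Comm. Pure Appl. Math. \textbf{68} (2015), 1085--1156.

\bibitem[XZ26]{XZ26} C. Xu and Z. Zhuang, \emph{Open problems in K-stability of Fano varieties}, arXiv:2601.15576.

\bibitem[Zhu20]{Zhu20} Z. Zhuang, \emph{Birational superrigidity and K-stability of Fano complete intersections of index one}, Duke Math. J. \textbf{169} (2020), 2205--2229.

\end{thebibliography}

\end{document}
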